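\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\SpecIsing}{\mbox{\textnormal{\textsc{SpectralIsing}}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\artanh}{artanh}

\title{A Short Proof of Hardness for Ising Models\\ with Spectral Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
Galanis, Kalavasis and Kandiros proved that, for every $\gamma>1$, the partition function of an $N$-spin Ising model is NP-hard to approximate within a factor $2^{cN}$, even when the spectrum of the interaction matrix fits in an interval of length $\gamma$. Their proof, and a later argument of Galanis, \v{S}tefankovi\v{c} and Vigoda, encode MaxCut by weakly coupled cliques. Much of the work in both lies in controlling how the coupling disturbs the cliques.

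We give a proof in which there is no disturbance to control. Each clause of a 3SAT formula is written as a linear equation in the magnetizations of six cliques, and the square of its error is subtracted from the exponent. For a satisfiable formula all these penalties can vanish while every clique sits at its own optimum. For a formula that is far from satisfiable, a constant fraction of the clauses lose a constant each, by compactness. The only result we import is the PCP theorem. Making the loss explicit gives $c=\Omega((\gamma-1)^2)$ as $\gamma\downarrow1$, and recovers the known hardness for $\gamma=1+N^{-1/2+\varepsilon}$.
\end{abstract}

\section{Introduction}

A symmetric matrix $J\in\mathbb{R}^{N\times N}$ assigns to each configuration $\sigma\in\{-1,1\}^N$ the weight $\exp(\frac12\sigma^\top J\sigma)$. The Ising distribution $\mu_J$ and its partition function $Z_J$ are
\[
\mu_J(\sigma)=\frac{1}{Z_J}\exp\Big(\frac12\sigma^\top J\sigma\Big),\qquad
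Z_J=\sum_{\sigma\in\{-1,1\}^N}\exp\Big(\frac12\sigma^\top J\sigma\Big).
\]

The worst-case complexity of sampling from $\mu_J$ and of approximating $Z_J$ changes when the spectral width $\lambda_{\max}(J)-\lambda_{\min}(J)$ crosses $1$. Below this value Glauber dynamics mixes rapidly \cite{EKZ,AJKPV}, and polynomial mixing persists up to width $1+O(N^{-1/2})$ \cite{CCYZ}. For constant widths above $1$, Kunisky \cite{Kun} gave average-case evidence of intractability and conjectured $\NP$-hardness.

Galanis, Kalavasis and Kandiros \cite{GKK} proved the conjecture by adapting the phase gadgets of Sly and Sun \cite{Sly,SS}. Vuong \cite{Vuo} has since carried their approach over to the transverse-field model. Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV} found a more direct analysis of a related reduction, and used it to show hardness within a factor $\exp(N^{c(\varepsilon)})$ at width $1+N^{-1/2+\varepsilon}$. Theirs is the simplest earlier argument that we know, and the closest to ours.

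\paragraph{Our result.} We give a shorter proof of the main theorem of \cite{GKK}, which concerns the following problem.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\emph{Problem:} $\SpecIsing(\gamma)$\\
\emph{Input:} An $N\times N$ real symmetric matrix $J$ of spectral width less than $\gamma$.\\
\emph{Output:} The number $Z_J$.}}

\begin{theorem}[{\cite[Theorem 1.1]{GKK}}]\label{thm:main}
For each real $\gamma>1$ there is a constant $c=c(\gamma)>0$ such that approximating $\SpecIsing(\gamma)$ within a factor $2^{cN}$ is $\NP$-hard.
\end{theorem}

The reduction is deterministic and produces rational matrices. It also gives hardness of sampling directly, with no reduction from counting to sampling.

\begin{corollary}\label{cor:sampling}
Let $\gamma>1$. Unless $\NP=\RP$, no polynomial-time algorithm samples within total variation distance $1/4$ of $\mu_J$ for all instances $J$ of $\SpecIsing(\gamma)$.
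\end{corollary}

One further estimate gives a quantitative version. Its second item, with $\alpha$ close to $1/2$, contains the main theorem of \cite{GSV}.

\begin{theorem}\label{thm:quant}
There is an absolute constant $c_0>0$ with the following properties.
\begin{enumerate}
\item For $1<\gamma\le2$, Theorem~\ref{thm:main} holds with $c=c_0(\gamma-1)^2$.
\item For each rational $\alpha\in(0,1/2)$, it is $\NP$-hard to approximate $Z_J$ within a factor $2^{c_0N^{1-2\alpha}}$ for matrices $J$ with spectrum in $[0,1+N^{-\alpha}]$.
\end{enumerate}
\end{theorem}

\paragraph{Techniques.} As in \cite{GKK}, a bit is stored in a ferromagnetic clique at inverse temperature $\beta>1$, whose average spin prefers two values $\pm q$. As in \cite{GSV}, we group configurations by the average spins of the cliques and estimate binomial coefficients by entropy. What changes is the way the cliques interact.

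Both earlier proofs reduce from MaxCut. There the coupling acts on the cliques even at an optimal cut, and pushes their averages away from $\pm q$. One has to show that this effect is small compared with the approximation gap of MaxCut. In \cite{GKK} this is done by coupling only a few terminal vertices and proving that they are nearly independent given the phase. In \cite{GSV} it is done by bounding the averages at a constrained maximizer by those of a colder clique, and then comparing the two temperatures through asymptotic expansions.

We reduce from a system of homogeneous linear equations that has an exact $\pm1$ solution in the yes case. Homogeneity means that $q$ times a solution is again a solution. So if the cliques interact only through the squared errors of the equations, then in the yes case the clique terms and the interaction terms are all maximized at the same point. In the no case the averages may move as they like, since we need only that a violated equation cannot attain the maximum. The coupling therefore need not be weak, and no perturbation analysis is involved. The spectral bound is also immediate, because the penalty only lowers the quadratic form and never makes it negative.

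The separate ingredients have precedents. Squared linear penalties are a standard way to write constraints as Ising energies \cite{Luc,KLR}. Our equations are a six-variable analogue of Guruswami's 2-2 set splitting \cite{Gur}, whose perfect completeness underlies hardness results for discrepancy \cite{CNN,SZ}. Kunisky's instances \cite{Kun} also test whether a subspace comes close to a Boolean vector, in his case for a random subspace.

\paragraph{Outline and Discussion.} Section~\ref{sec:gadget} analyses the gadget, which is a single function of six variables. Section~\ref{sec:main} gives the reduction and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:sampling}. Section~\ref{sec:quant} is needed only for Theorem~\ref{thm:quant}. The paper \cite{GKK} also has a second theorem, with an explicit threshold for matrices having $d$ non-zero entries per row. We do not reprove that refinement; see Remark~\ref{rem:sparse}.

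\section{The Gadget of Theorem~\ref{thm:main}}\label{sec:gadget}

Fix $\beta>1$. For $t\in[-1,1]$ and $y\in[-1,1]^6$, put
\[
H(t)=-\tfrac{1+t}{2}\ln\tfrac{1+t}{2}-\tfrac{1-t}{2}\ln\tfrac{1-t}{2},\qquad
f(t)=H(t)+\frac{\beta}{2}t^2,\qquad
g(y)=\sum_{i=1}^6f(y_i)-\frac{\beta}{12}\langle\one,y\rangle^2,
\]
where $0\ln0=0$ and $\one$ is the all-ones vector. Here $f$ is the classical Curie--Weiss free energy \cite{Ell}, and $g$ describes six cliques whose averages are penalized for not summing to zero.

The function $f$ is even and continuous, and $f'(t)=\beta t-\artanh t$. On $(0,1)$, the ratio
\[
f'(t)/t=\beta-\big(1+t^2/3+t^4/5+\cdots\big)
\]
decreases strictly from $\beta-1>0$ to $-\infty$, so it has a unique zero $q\in(0,1)$. Hence $f$ attains its maximum exactly at $\pm q$, and $g\le6f(q)$ everywhere.

Call $\tau\in\{-1,1\}^6$ \emph{balanced} if $\langle\one,\tau\rangle=0$. Say that $y\in[-1,1]^6$ \emph{agrees} with $\tau$ if $\tau_iy_i\ge0$ for all $i$.

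\begin{lemma}\label{lem:gadget}
There is $\kappa=\kappa(\beta)>0$ such that $g(y)\le6f(q)-\kappa$ whenever $y$ agrees with an unbalanced $\tau$.
\end{lemma}

\begin{proof}
These $y$ form a compact set and $g$ is continuous, so it suffices to rule out $g(y)=6f(q)$. Equality requires both $\langle\one,y\rangle=0$ and $|y_i|=q$ for all $i$. The latter gives $y=q\tau$, and then $\langle\one,y\rangle=q\langle\one,\tau\rangle\ne0$.
\end{proof}

\section{Proofs of Main Results}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use the PCP theorem in its standard form \cite{AS,ALMSS}. There is a constant $\delta>0$ such that, given a CNF formula $\varphi$ with $m$ clauses of three literals each, it is $\NP$-hard to distinguish the \emph{yes case}, where $\varphi$ is satisfiable, from the \emph{no case}, where every assignment violates at least $\delta m$ clauses.

Given $\varphi$, a rational $\beta>1$ and a positive even integer $n$, we construct $J$ as follows.

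\begin{itemize}
\item Let $V$ consist of the variables occurring in $\varphi$, one new variable $z$, and two new variables $a_j,b_j$ for each clause $j$. For $x\in\mathbb{R}^V$, give the literals $v$ and $\neg v$ the values $x_v$ and $-x_v$. If the literals of clause $j$ have values $\ell_1,\ell_2,\ell_3$, set
\[
y^j(x)=(\ell_1,\ \ell_2,\ \ell_3,\ -x_z,\ -x_{a_j},\ -x_{b_j}).
\]
Let $d_v\ge1$ be the number of coordinates of $y^1,\dots,y^m$ in which $v$ appears. Then $\sum_vd_v=6m$, and for every even function $h$,
\begin{equation}\label{eq:regroup}
\sum_{v\in V}d_v\,h(x_v)=\sum_{j=1}^m\sum_{i=1}^6h\big(y^j_i(x)\big).
\end{equation}

\item Give each $v\in V$ a block of $nd_v$ spins, so that $N=6mn$. For $\sigma\in\mathbb{R}^N$, let $x=x(\sigma)\in\mathbb{R}^V$ list the averages of $\sigma$ over the blocks. Let $J$ be the symmetric matrix of the quadratic form
\begin{equation}\label{eq:J}
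\sigma^\top J\sigma=\beta n\sum_{j=1}^m\Big(\|y^j(x)\|^2-\frac16\langle\one,y^j(x)\rangle^2\Big).
\end{equation}
Its entries are rational and can be computed in time polynomial in $m$, $n$ and the bit length of $\beta$.
\end{itemize}

\begin{claim}[Encoding]\label{cl:encoding}
In the yes case, some $s\in\{-1,1\}^V$ makes every $y^j(s)$ balanced. In the no case, every $s\in\{-1,1\}^V$ leaves at least $\delta m$ of the $y^j(s)$ unbalanced.
\end{claim}

\begin{proof}
Negating $s$ does not affect balance, so take $s_z=1$, and read $+1$ as true. Then $y^j(s)$ is balanced exactly when $\ell_1+\ell_2+\ell_3=1+s_{a_j}+s_{b_j}$. The possible values of the right side are $-1,1,3$. So $s_{a_j},s_{b_j}$ can be chosen to give equality if and only if clause $j$ has a true literal.
\end{proof}

\begin{claim}[Spectrum]\label{cl:spectrum}
All eigenvalues of $J$ lie in $[0,\beta]$.
\end{claim}

\begin{proof}
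Each summand of \eqref{eq:J} is non-negative by Cauchy--Schwarz. Dropping the subtracted terms, and using \eqref{eq:regroup} and Cauchy--Schwarz in each block, gives $\sigma^\top J\sigma\le\beta\sum_vnd_vx_v^2\le\beta\|\sigma\|^2$.
\end{proof}

For a configuration $\sigma$, let $s(\sigma)\in\{-1,1\}^V$ be the vector of signs of $x(\sigma)$, with $0$ counted as positive. Call $\sigma$ \emph{bad} if at least $\delta m$ of the vectors $y^j(s(\sigma))$ are unbalanced, and let $Z_{\mathrm{bad}}$ be the total weight of the bad configurations. By Claim~\ref{cl:encoding}, $Z_{\mathrm{bad}}=Z_J$ in the no case. Put
\[
\Delta=\frac{\kappa\delta}{6},\qquad \epsilon_n=\frac{2\beta+\ln(n+1)}{n}.
\]

\begin{lemma}\label{lem:estimate}
In the yes case, $\frac1N\ln Z_J\ge f(q)-\epsilon_n$. In both cases, $\frac1N\ln Z_{\mathrm{bad}}\le f(q)-\Delta+\epsilon_n$.
\end{lemma}

\begin{proof}
If $t$ is a possible average of $k$ spins, then the number of ways to attain it lies between $e^{kH(t)}/(k+1)$ and $e^{kH(t)}$. Indeed, this number times $e^{-kH(t)}$ is the probability that a $\mathrm{Bin}(k,\frac{1+t}2)$ variable equals its mean, which is the likeliest of its $k+1$ values.

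Apply this to each block, noting that $\prod_v(nd_v+1)\le\prod_v(n+1)^{d_v}=(n+1)^{6m}$. By \eqref{eq:regroup} with $h=H$ and by \eqref{eq:J}, the total weight $W(x)$ of the configurations with a given attainable vector of averages $x$ satisfies
\begin{equation}\label{eq:W}
(n+1)^{-6m}e^{n\Phi(x)}\le W(x)\le e^{n\Phi(x)},\qquad\text{where }\ \Phi(x)=\sum_{j=1}^mg\big(y^j(x)\big).
\end{equation}

In the yes case, take $s$ from Claim~\ref{cl:encoding}, and let $q_n$ be $q$ rounded down to a multiple of $2/n$. As $n$ is even, $x=q_ns$ is attainable. All penalties vanish at $x$, so $\Phi(x)=6mf(q_n)$. Since $f'\le\beta$ on $[0,1)$, we have $f(q_n)\ge f(q)-2\beta/n$. The first bound now follows from $Z_J\ge W(x)$.

If $\sigma$ is bad, then each $y^j(x(\sigma))$ agrees with $y^j(s(\sigma))$, so Lemma~\ref{lem:gadget} gives $\Phi(x(\sigma))\le6mf(q)-\kappa\delta m$. Summing \eqref{eq:W} over the at most $(n+1)^{6m}$ possible vectors of averages gives the second bound.
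\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a rational $\beta\in(1,\gamma)$ and an even $n$ with $\epsilon_n\le\Delta/4$. These constants depend only on $\gamma$, and $J$ is an instance of $\SpecIsing(\gamma)$ by Claim~\ref{cl:spectrum}. By Lemma~\ref{lem:estimate}, $\frac1N\ln Z_J$ is at least $f(q)-\Delta/4$ in the yes case and at most $f(q)-3\Delta/4$ in the no case.

Let $c=\Delta/8$. An estimate of $Z_J$ within a factor $2^{cN}$ determines $\frac1N\ln Z_J$ within $\Delta/8$. Comparing the result with a fixed rational number within $\Delta/16$ of $f(q)-\Delta/2$ tells the two cases apart.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sampling}]
With the same $J$, draw a sample and accept if it is not bad. In the no case we never accept. In the yes case, Lemma~\ref{lem:estimate} gives $Z_{\mathrm{bad}}/Z_J\le e^{-\Delta N/2}<1/4$, because $\Delta N\ge4n\epsilon_n\ge8$. So we accept with probability at least $1/2$.
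\end{proof}

\subsection{Proof of Theorem~\ref{thm:quant}}\label{sec:quant}

The reduction is unchanged. We only replace compactness by a calculation.

\begin{lemma}\label{lem:explicit}
For $1<\beta\le2$, Lemma~\ref{lem:gadget} holds with $\kappa=(\beta-1)^2/768$.
\end{lemma}

\begin{proof}
Integrating the series for $f'$ gives
\[
f(\sqrt u)=\ln2+\frac{\beta-1}{2}u-\sum_{k\ge2}\frac{u^k}{2k(2k-1)}.
\]
On $[0,1)$ this function of $u$ has second derivative at most $-1/6$, and it is stationary at $u=q^2$. Hence, for all $t\in[-1,1]$,
\[
f(q)-f(t)\ge\frac{(t^2-q^2)^2}{12}\ge\frac{q^2(|t|-q)^2}{12}.
\]
Let $y$ agree with an unbalanced $\tau$. If $\big||y_i|-q\big|\ge q/6$ for some $i$, then $6f(q)-g(y)\ge q^4/432$. Otherwise $|y_i-q\tau_i|<q/6$ for all $i$. Since $|\langle\one,\tau\rangle|\ge2$, this gives $|\langle\one,y\rangle|\ge q$, and the penalty is at least $q^2/12\ge q^4/432$.

Finally, $f'(q)=0$ says that $\beta-1=q^2/3+q^4/5+\cdots\le\frac{q^2}{3(1-q^2)}$. So $q^2\ge\frac{3(\beta-1)}{3\beta-2}\ge\frac34(\beta-1)$, and $q^4/432\ge(\beta-1)^2/768$.
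\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
With this $\kappa$ we have $\Delta/8=4c_0(\beta-1)^2$ for an absolute constant $c_0>0$. For the first item, choose $\beta\in[\frac{1+\gamma}2,\gamma)$ in the proof of Theorem~\ref{thm:main}.

For the second item, fix an integer $k\ge1/(1-2\alpha)$ and take $n=2m^k$. Let $\beta-1$ be a power of $2$ in $[N^{-\alpha}/2,N^{-\alpha}]$. Then $J$ has spectrum in $[0,1+N^{-\alpha}]$, and $\Delta/8\ge c_0N^{-2\alpha}$. Moreover,
\[
\epsilon_n/\Delta=O\big(m^{2\alpha}n^{2\alpha-1}\ln n\big)=O\big(m^{2\alpha-1}\ln m\big),
\]
so $\epsilon_n\le\Delta/4$ once $m$ exceeds a constant; smaller formulas are solved by brute force. The last step of the proof of Theorem~\ref{thm:main} now applies. Its threshold can be computed in polynomial time, because maximizing $f$ over a grid in $[0,1]$ of spacing $\eta$ gives $f(q)$ within $2\eta$.
\end{proof}

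\begin{remark}\label{rem:sparse}
Variables with many occurrences, such as $z$, make $J$ dense. To avoid this, one can start from 2-2 set splitting with each variable in at most three sets, which has an $\NP$-hard gap with perfect completeness \cite[Lemma 3.2]{SZ}. That statement takes the place of Claim~\ref{cl:encoding}. The rest of Section~\ref{sec:main} goes through with four coordinates in place of six, and with penalty $\frac\beta8\langle\one,y\rangle^2$ in $g$. Each row of $J$ then has at most $30n=O_\gamma(1)$ non-zero entries. This does not give the explicit trade-off between sparsity and $\gamma$ in \cite[Theorem 1.3]{GKK}.
\end{remark}

\end{document}
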